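# B₃-structures directly from open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porti and Rubio proved that every closed orientable 3-manifold has a stable B₃-generalized complex structure with exactly two type-change curves. We give a short proof that writes the structure down on an open book. It uses no surgery, no twisted structures and no Moser-type theorem, and it gives any number $k\ge2$ of curves. Two independent complements show that the appeal to the open book theorem can be replaced by elementary Morse theory, and that $k=1$ is impossible.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented smooth 3-manifold. (On a disconnected manifold, curves are counted on each component.) Generalized complex structures of type $B_n$ were introduced by Rubio [R]. The stable ones in dimension three are called *B₃-structures*. We prove the following.

**Theorem.** *For every $k\ge2$, the manifold $M$ admits a B₃-structure with exactly $k$ type-change curves.*

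**Previous work.** The case $k=2$ is the main theorem of Porti and Rubio [PR], and theirs is the only proof I know of. It starts from an open book with connected binding and has three further stages.

1. The page is capped off, and the monodromy is made area-preserving and equal to the identity on a disc. This uses Moser's argument, the transitivity of symplectomorphisms and the Dacorogna–Moser theorem.
2. A surgery on cosymplectic neighbourhoods is developed. It produces only twisted structures, so the twisting forms are computed and cancelled between two surgeries.
3. The result of the two surgeries is identified with $M$.

**What is new.** We remove all three stages by showing directly that *the binding of any open book, if it is disconnected, is the type-change locus of a B₃-structure* (Proposition 1). Neither the manifold nor the monodromy is modified. The idea is that near a binding circle we may use either the transverse coordinate $z$ or its conjugate. The two choices give the same cosymplectic structure off the binding, but they contribute with opposite signs to the only obstruction, a single real number. The one tool needed is this textbook fact [BT]:

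> **(dR)** On a connected oriented manifold without boundary, a compactly supported top-degree form with integral zero has a compactly supported primitive.

The proof of the Theorem is complete at the end of Section 3. Its only topological input is the classical theorem from which [PR] also starts:

> **(OB)** (González-Acuña [GA] and Myers [My], refining Alexander [A].) $M$ has an open book with connected binding.

Section 4 shows how to dispense even with (OB), starting from a Morse function. Section 5 shows that one curve is impossible. That question is raised at the end of [PR] and deferred to later work, so the answer may be known to its authors, and I claim no priority for it.

Only definitions are assumed from [PR].

**Credit for ideas.** The local model (2) is, up to constants, an example in [PR, §2.2]. Describing stable structures by logarithmic forms, and building them from fibrations, are ideas of Cavalcanti–Gualtieri [CG] and Cavalcanti–Klaasse [CK] in even dimensions. The interpolation on a mapping torus follows Thurston–Winkelnkemper [TW]. Lemma 2 is a formula for the classical cabling of a fibred knot; see [BEV].

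## 2. Definitions and two examples

We use the definitions of [PR, §2]. Write a complex form of mixed degree as $\rho=\rho_0+\rho_1+\rho_2+\rho_3$, and put $\tau\rho=\rho_0-\rho_1+\rho_2-\rho_3$. For a vector field $X$, a function $\nu$, 1-forms $\xi,\lambda$ and a 2-form $\mu$, all complex, set

$$(X+\nu+\xi)\cdot\rho=\iota_X\rho+\nu\,\tau\rho+\xi\wedge\rho,$$

$$e^\lambda\rho=\rho+\lambda\wedge\tau\rho,\qquad e^\mu\rho=\rho+\mu\wedge\rho,$$

$$(\rho,\psi)=\rho_0\psi_3-\rho_1\wedge\psi_2-\rho_2\wedge\psi_1+\rho_3\psi_0 .$$

A **B₃-structure** is a complex line subbundle $K\subset\wedge^\bullet T^*_{\mathbb C}M$ whose local generators $\rho$ are:

- *pure*: at each point, $\rho$ is a nonzero multiple of some $e^\lambda e^\mu\,\eta_1\wedge\dots\wedge\eta_m$, where the $\eta_i$ are 1-forms and $m\ge0$ is called the *type*;
- *of real index zero*: $(\rho,\bar\rho)$ vanishes nowhere;
- *integrable*: $d\rho=(X+\nu+\xi)\cdot\rho$ for some $X,\nu,\xi$;
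- *stable*: $\rho_0$ vanishes transversely.

These conditions do not depend on the generator. The components of $\{\rho_0=0\}$ are the *type-change curves*.

**Type zero.** The form

$$\rho=e^\lambda e^\mu 1=1+\lambda+\mu+\lambda\wedge\mu \tag{1}$$

is pure, and

$$(\rho,\bar\rho)=(\lambda-\bar\lambda)\wedge(\mu-\bar\mu)=-4\operatorname{Im}\lambda\wedge\operatorname{Im}\mu .$$

So it generates a B₃-structure whenever $\lambda$ and $\mu$ are closed and $\operatorname{Im}\lambda\wedge\operatorname{Im}\mu$ vanishes nowhere.

**The local model.** On $\mathbb C\times S^1$, with coordinates $(z,t)$, take constants $a,b$ with $\operatorname{Im}(\bar ab)\ne0$ and put

$$\psi=z+a\,dz+b\,dz\wedge dt. \tag{2}$$

This form is pure. Where $z\neq0$ it is $z$ times a form (1), and where $z=0$ it equals $a\,e^{(b/a)dt}dz$. Moreover,

$$(\psi,\bar\psi)=(\bar ab-a\bar b)\,dz\wedge d\bar z\wedge dt\neq0,\qquad d\psi=dz=(-b^{-1}\partial_t)\cdot\psi .$$

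So $\psi$ generates a B₃-structure with type-change curve $\{z=0\}$.

**Open books.** An *open book* is a smooth function $F\colon M\to\mathbb C$ such that $0$ is a regular value, the *binding* $L=F^{-1}(0)$ is nonempty, and $\arg F\colon M\setminus L\to S^1$ has no critical points. This is the usual notion. Indeed, given a fibration $\theta\colon M\setminus L\to S^1$ that is the angular coordinate near $L$, take $F=re^{i\theta}$, where $r$ is the radial coordinate near $L$ and is positive elsewhere.

Whenever $0$ is a regular value of a function $F\colon M\to\mathbb C$, we multiply $F$ by a large positive constant so that $\{|F|\le3\}$ is a tubular neighbourhood of its zero set. Each component is then a solid torus with coordinates $(F,t)$, where $t\in\mathbb R/2\pi\mathbb Z$. We also fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[5/2,\infty)$.

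## 3. Proof of the Theorem

**Proposition 1.** *If the binding $L=L_1\cup\dots\cup L_k$ of an open book has $k\ge2$ components, then $M$ has a B₃-structure whose type-change curves are exactly $L_1,\dots,L_k$.*

*Proof.* Write the open book as $F=re^{i\theta}$. Let $Y=M\setminus L$, which is connected. On each solid torus, choose the direction of $t$ so that $d\theta\wedge dr\wedge dt>0$.

Choose nonzero reals $c_1,\dots,c_k$ with sum zero, and let $\varepsilon_j=\pm1$ be the sign of $c_j$. For $k=2$, take $c_1=1$ and $c_2=-1$. We construct on $Y$ a real function $u$ and closed real 2-forms $B,\omega$ such that $d\theta\wedge\omega>0$ everywhere and, near $L_j$,

$$u=\varepsilon_j\log r,\qquad B=-c_j\,d\theta\wedge dt,\qquad \omega=|c_j|\,d\log r\wedge dt. \tag{3}$$

*The function $u$ and the form $B$.* Multiply the first two expressions in (3) by $\chi(r)$ and extend by zero. This gives $u$ and a 2-form $B_0$. The form $dB_0$ has compact support in $Y$, and

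$$\int_Y dB_0=-4\pi^2\sum_j c_j=0 .$$

By (dR), $dB_0=dB_1$ with $B_1$ compactly supported in $Y$. Put $B=B_0-B_1$.

*The form $\omega$.* Choose a vector field $V$ on $Y$ with $d\theta(V)=1$ that equals $\partial_\theta$ where $r\le2$. Its flow identifies $Y$ with the mapping torus

$$P\times[0,2\pi]\,/\,(x,2\pi)\sim(\varphi(x),0),\qquad P=\theta^{-1}(0).$$

The return map $\varphi$ preserves orientation and is the identity where $r\le2$. It permutes the components of $P$ transitively, since $Y$ is connected, and it has a fixed point. Hence $P$ is connected.

Orient $P$ so that $dr\wedge dt>0$ near $L$. This is consistent at all the $L_j$ by our choice of $t$. Take any positive area form $\Omega$ on $P$ equal to $|c_j|\,d\log r\wedge dt$ near $L_j$. The form $\varphi^*\Omega-\Omega$ is supported in the compact $\varphi$-invariant surface $P\cap\{r\ge2\}$, and has integral zero by change of variables. By (dR), it equals $d\gamma$ with $\gamma$ compactly supported in $P$.

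Let $\kappa\colon[0,2\pi]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $2\pi$. The closed form

$$\omega=\Omega+d\big(\kappa(\theta)\gamma\big)$$

equals $\Omega$ near $\theta=0$ and $\varphi^*\Omega$ near $\theta=2\pi$, so it descends to $Y$. It satisfies (3), and

$$d\theta\wedge\omega=d\theta\wedge\big((1-\kappa)\Omega+\kappa\,\varphi^*\Omega\big)>0 .$$

*The structure.* Put $\lambda=du+i\,d\theta$ and $\mu=B+i\omega$. By (1), the form $\rho=1+\lambda+\mu+\lambda\wedge\mu$ generates a B₃-structure of type zero on $Y$.

Near $L_j$, use the coordinate $z=re^{i\varepsilon_j\theta}$, which is $F$ or $\bar F$. Then (3) says that

$$\lambda=\varepsilon_j\frac{dz}{z},\qquad \mu=i|c_j|\,\frac{dz}{z}\wedge dt,$$

and so

$$z\rho=z+\varepsilon_j\,dz+i|c_j|\,dz\wedge dt .$$

This is the local model (2). Thus the structure extends smoothly over each $L_j$, with $L_j$ as a type-change curve. ∎

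It remains to split a connected binding into $k$ circles. Let $f=re^{i\theta}\colon M\to\mathbb C$ have $0$ as a regular value and a single circle as its zero set, and let $N=\{r\le3\}$. For positive integers $p,q$, define

$$f_{p,q}=f^p-\chi(r)\,e^{iqt},$$

which is understood to be $f^p$ outside $N$.

**Lemma 2.** *Zero is a regular value of $f_{p,q}$, and its zero set consists of $\gcd(p,q)$ circles in $N$. On the rest of $N$, the vector field $Z=\frac1p\partial_\theta+\frac1q\partial_t$ satisfies $Z(\arg f_{p,q})=1$.*

*Proof.* At a zero we have $r^p=\chi(r)\le1$, hence $\chi(r)=1$ and $r=1$. So the zero set is the torus link $\{r=1,\ p\theta\equiv qt \bmod 2\pi\}$, which has $\gcd(p,q)$ components. Near it, in the coordinate $z=f$, the function is $z^p-e^{iqt}$, whose $z$-derivative is nonzero. Finally, $Z$ is smooth on all of $N$, and $Zf_{p,q}=if_{p,q}$. ∎

*Proof of the Theorem.* Let $f$ be an open book with connected binding, given by (OB). The map $\arg f_{k,k}$ has no critical points in $N$, by Lemma 2. It has none outside $N$, where it equals $k\arg f$. So $f_{k,k}$ is an open book with $k$ binding components, and Proposition 1 applies. ∎

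## 4. Complement: doing without the open book theorem

This section replaces (OB) by two elementary facts.

- $M$ has a Morse function $h$ with one local minimum and one local maximum, whose value at each critical point is the index [Mi]. It has the same number $n$ of critical points of indices 1 and 2. The level $h^{-1}(3/2)$ is a Heegaard surface, so its loops represent all of $H_1(M;\mathbb Z)$.
- A null-homologous knot $C$ is the zero set of a function $g\colon M\to\mathbb C$ having $0$ as a regular value. Indeed, the complex line bundle with a section vanishing transversely along $C$ has Euler class zero, so it is trivial.

A Heegaard splitting gives a circle-valued Morse function on the complement of an unknot (compare [GP]). We hide its critical points by running an extra binding curve through all of them.

**Lemma 3.** *There are a function $f\colon M\to\mathbb C$, with $0$ a regular value and zero set a circle $U$, and a null-homologous knot $C\subset M\setminus U$, such that $\theta=\arg f$ has the following properties.*

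1. *Every critical point of $\theta$ lies on $C$.*
2. *Near each point of $C$ there are coordinates $(w,s)\in\mathbb C\times\mathbb R$ in which $C=\{w=0\}$ and $\theta$ depends only on $|w|^2$ and $s$.*

*Proof.* Use a gradient of $h$ that is Euclidean in Morse charts. Remove from $M$ the ball formed by $\{h<1/2\}$, $\{h>5/2\}$ and a thin tube of trajectories from the minimum to the maximum. What remains, $W$, is bounded by a bottom disc, a top disc and a cylinder of trajectories. Near $\partial W$, the function $h$ is thus modelled on the height function near the boundary of $D^2\times[1/2,5/2]$.

On the unit sphere $S^3\subset\mathbb C^2$, take $f=z_1$. Replace the box

$$\{|z_2|\le1/2,\ \ 1/2\le\arg z_1\le5/2\}$$

by $W$, matching $h$ with $\arg z_1$. The resulting manifold is $M\#S^3\cong M$. Extend $\theta=\arg f$ over $W$ by $h$, and extend $|f|$ by any smooth positive function. The critical points of $\theta$ are the $2n$ saddles of $h$.

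The two trajectories entering the $i$-th point of index 1 form a smooth arc $\alpha_i\subset W$ with both ends on the bottom disc. The two leaving the $i$-th point of index 2 form an arc $\beta_i$ with both ends on the top disc. In a Morse chart, where $h=\mathrm{const}\pm(|w|^2-s^2)$, these arcs are $\{w=0\}$. Let $\ell$ be one more trajectory, running from the interior of the bottom disc to the top disc.

These arcs are disjoint, and each disc contains $2n+1$ of their endpoints. The rest of the solid torus $\{|z_2|\le1/2\}$ is a cylinder leading from the top disc back to the bottom disc. Join the endpoints by a braid in this cylinder so that the arcs form a single smooth knot $C$, in the cyclic order

$$\alpha_1,\ \beta_1,\ \dots,\ \alpha_n,\ \beta_n,\ \ell .$$

Property 1 holds, and property 2 holds at the saddles. Elsewhere $C$ is transverse to the levels of $\theta$, so property 2 holds with $s=\theta$.

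It remains to make $C$ null-homologous. The surface $\Sigma=W\cap h^{-1}(3/2)$ is a Heegaard surface minus a disc. It has a product neighbourhood $\Sigma\times I$ in $W$, with $h$ as height, which meets $C$ only in a vertical segment of $\ell$. Replace that segment by the graph of a smooth loop $I\to\operatorname{int}\Sigma$ that is constant near its ends. This keeps $C$ embedded, preserves properties 1 and 2, and adds the class of the loop to $[C]$. That class is arbitrary, so we can arrange $[C]=0$. ∎

Take $f$ and $C$ from Lemma 3, and a function $g$ with regular zero set $C$. Scale $f$ so that $N=\{|f|\le3\}$ misses $C$.

**Proposition 4.** *For all large $p$ and $q$, the function $F=f_{p,q}\,g$ is an open book with $\gcd(p,q)+1$ binding components.*

*Proof.* The two factors have disjoint regular zero sets. By Lemma 2, it remains only to show that $\arg F$ has no critical points. Outside $\operatorname{int}N$ we have $\arg F=p\theta+\arg g$.

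*Near $C$.* In the coordinates of Lemma 3, let $R$ be the vector field that rotates $w$. Then $R\theta=0$. Write $g=A_s(w)+O(|w|^2)$, where $A_s$ is an invertible real-linear map. Then

$$|g|^2\,R(\arg F)=\operatorname{Im}(\bar g\,Rg)=\det(A_s)\,|w|^2+O(|w|^3),$$

which is nonzero for small $w\ne0$. So $C$ has an open neighbourhood $Q$, disjoint from $N$ and independent of $p$ and $q$, such that $\arg F$ has no critical points on $Q\setminus C$.

*On $N$.* By Lemma 2, $Z(\arg F)=1+Z(\arg g)$. This is positive for large $p$ and $q$, because $Z\to0$ uniformly and $g$ has no zeros on $N$.

*Elsewhere.* On the compact set $M\setminus(Q\cup\operatorname{int}N)$, the form $d\theta$ vanishes nowhere and $d\arg g$ is bounded. So $p\,d\theta+d\arg g$ vanishes nowhere there for large $p$. ∎

Taking $p=(k-1)m$ and $q=(k-1)(m+1)$ with $m$ large gives an open book with $k$ binding components. Together with Proposition 1, this proves the Theorem without (OB).

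## 5. Complement: one curve is impossible

**Proposition 5.** *No B₃-structure on $M$ has exactly one type-change curve.*

*Proof.* Suppose that the type-change locus $L$ is a single circle. On $M\setminus L$, the generator of $K$ with $\rho_0=1$ has the form (1). In degrees 0 and 1, the equation $d\rho=(X+\nu+\xi)\cdot\rho$ gives $\nu=-\iota_X\lambda$ and $\xi=\nu\lambda-\iota_X\mu$. In degrees 2 and 3 it then gives

$$d\lambda=(\iota_X\mu+\xi)\wedge\lambda=0,\qquad d\mu=(\xi-\nu\lambda)\wedge\mu=-\tfrac12\iota_X(\mu\wedge\mu)=0 .$$

A complex line bundle on a solid torus is trivial, so $K$ has a generator $\psi$ near $L$. By stability, there are tubular coordinates $(z,t)$ with $z=\psi_0$. Since $\psi_1=z\lambda$ and $\psi_2=z\mu$, we have $z\,d\psi_j=dz\wedge\psi_j$ for $j=1,2$. By continuity, $dz\wedge\psi_j=0$ at points of $L$. At those points, therefore,

$$\psi_1=a(t)\,dz,\qquad \psi_2=b(t)\,dz\wedge dt+c(t)\,dz\wedge d\bar z .$$

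The condition of real index zero says that $\operatorname{Im}(\bar ab)$ vanishes nowhere.

As $\lambda$ is closed, its integral over the meridian $\{|z|=\delta,\ t=t_0\}$ does not depend on $\delta$ or $t_0$. This integral tends to $2\pi i\,a(t_0)$ as $\delta\to0$, so $a$ is constant. Since $\operatorname{Im}(\bar ab)$ has constant sign, it follows that $\int_0^{2\pi}b\,dt\ne0$. Hence

$$\lim_{\delta\to0}\int_{\{|z|=\delta\}}\mu=\pm2\pi i\int_0^{2\pi}b\,dt\ne0 .$$

But the torus $\{|z|=\delta\}$ bounds a compact region of $M\setminus L$, on which $\mu$ is closed. This contradicts Stokes' theorem. ∎
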